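# Cluster Complexes of Monotone Lagrangians: a Short Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Charest's theorem on cluster complexes. For a monotone $Pin_\pm$ Lagrangian $L$ with $N_L\ge2$, trees of gradient lines and $J$-holomorphic disks define an integral $A_\infty$-algebra on the critical points of a Morse function. It extends the pearl complex with its quantum product, and it is functorial under Hamiltonian isotopies and changes of data. The structure $J$ is independent of the domain. The source spaces are cubes, regularity follows from one dimension count, and no quilted disks are used. When $N_L$ is odd, the operations are linear over the square of the Novikov variable; we show that this correction to the original statement is necessary.

# Introduction

## Background

Let $(f,g)$ be a Morse–Smale pair on a closed manifold $L$. Grade a critical point $x$ by the dimension $|x|$ of its stable manifold for $-\nabla f$. Counting flow lines gives a complex that computes $H^*(L;\mathbb Z)$. Counting trees of flow lines gives the cup product and its higher analogues ([Fu]). These form an $A_\infty$-algebra once the flow is perturbed along the edges ([Ab], [Ma]).

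If $L$ is a monotone Lagrangian, holomorphic disks may be inserted at the vertices. Linear trees give the pearl complex of Oh ([Oh]), and trees with two leaves give the quantum product studied by Biran and Cornea ([BC1], [BC2]). General trees are the clusters of Cornea and Lalonde ([CL]). Charest ([Ch]) used them to construct a homotopy invariant $A_\infty$-algebra with a fixed $J$.

Related constructions perturb the Cauchy–Riemann equation over moduli of sources ([Sh]), or use stabilizing divisors and quilted disks ([CW]), or global Kuranishi charts ([Ra]). The last two go well beyond the monotone case, with correspondingly heavier tools.

## Strategy

The proof in [Ch] has three long parts, and we replace each of them.

First, it builds and smooths moduli of marked source clusters. Our perturbations depend only on edge lengths, as in Morse theory, so they are functions on cubes.

Second, it obtains regularity by cutting and regluing whole trees, separately for $\dim L\ge3$ and $\dim L\le2$. We perturb every line independently, and the lines see a disk only through its marked values. It is then enough to show that the marked values of a single nonsimple stable disk have codimension two. This principle appears in [BC1] and [We], and the use of interior incidence points comes from [Ch]. We prove it in all dimensions at once, by keeping a minimal connected family of the simple pieces supplied by Lazzarini's theorem.

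Third, it proves invariance with quilted clusters, their one-parameter families, and biquilted clusters. We run the original construction on $\Delta\times L$, for $\Delta$ an interval or a triangle, and restrict to faces. This follows the Morse theory of families in [Hu] and the treatment of homotopies in [FOOO1].

For signs we use orientation lines of Cauchy–Riemann operators, as in [Se], [Ch] and [Za]. The idea of treating an odd Novikov variable as a local system is due to Kedar and Solomon ([KS]).

## Overview

Throughout, $(M,\omega)$ is closed of dimension $2n\ge4$, as in [Ch]. The Lagrangian $L$ is closed, connected and monotone, has minimal Maslov number $N_L\ge2$, and carries a $Pin_\pm$ structure. Let $\deg t=N_L$ and
$$\Lambda=\mathbb Z[t^{\pm1}]\ \text{ if $N_L$ is even},\qquad \Lambda=\mathbb Z[t^{\pm2}]\ \text{ if $N_L$ is odd}.$$

**Cochain complexes.** Chapters 1, 2 and 4 prove the following.

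**Theorem A.** *For a Morse–Smale pair $(f,g)$, a generic tame $J$ and a generic coherent perturbation $P$ of $f$, the counts of rigid clusters define a $\Lambda$-linear $A_\infty$-structure $\{m_\ell\}_{\ell\ge1}$ on $\mathrm{crit}(f)\otimes\mathbb Z[t^{\pm1}]$. Thus its bar complex $(\mathcal C\ell,\delta)$ satisfies $\delta\circ\delta=0$, and the dual is a differential graded algebra. The same holds with the auxiliary Morse functions of [Ch]. For generic data and small $P$, the structure extends the pearl complex and its quantum product.*

**Morphisms.** Let $h\mathcal L^{mono,\pm}(M,\omega)$ have as objects the regular data $(L,J,P,f,g)$. Its morphisms are homotopy classes of Hamiltonian isotopies carrying one $Pin_\pm$ Lagrangian to the other, together with interpolations of the remaining data. Chapter 3 proves the following.

**Theorem B.** *The construction is a contravariant functor from $h\mathcal L^{mono,\pm}(M,\omega)$ to the homotopy category of $A_\infty$-algebras over $\Lambda$, and sends every morphism to an isomorphism. In particular, $\mathcal C\ell$ is a contravariant functor to the homotopy category of cochain complexes $hK(\Lambda\text{-mod})$.*

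**Comparison with [Ch].** There are two differences. Our perturbations depend on the full metric tree, two-pointed disks included, whereas those of [Ch] depend on the stabilized source. Also, [Ch] asserts $\mathbb Z[t^{\pm1}]$-linearity for odd $N_L$ too. That fails for $\mathbb RP^2\subset\mathbb CP^2$ (Example 2.7). The strict unit and the symmetric source spaces of [Ch] do not enter these theorems, and we do not discuss them.

**External results.** We use standard Morse theory, Gromov compactness, gluing at one boundary node, the monodromy of determinant lines, and Lazzarini's decomposition theorem. All are also inputs of [Ch]. The regularity results of Biran and Cornea serve only to recognize $m_1$ and $m_2$.

# 1. Moduli of clusters

## 1.1 Geometric setting

By monotonicity, area is proportional to the Maslov index $\mu$. Every nonconstant holomorphic disk or sphere has $\mu\ge2$, where $\mu=2c_1$ for spheres.

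To include auxiliary functions, fix $c\ge0$. A *colour* is either $*$ or a pair $(i,j)$ with $0\le i<j\le c$. Colours have a partial product, with unit $*$ and $(i,j)(j,k)=(i,k)$. A word is *composable* if its product is defined. Each colour has its own Morse function; in [Ch] these are $f$ and $f_i-f_j$. The leaves of a tree will carry a composable word, and each edge uses the product of the colours above it. We omit colours from the notation.

We work over the simplex $\Delta=\{\lambda_i\ge0,\ \sum\lambda_i=1\}$ of dimension $d\le2$. Theorem A needs only $d=0$. The vector field $\xi$ given by
$$\dot\lambda_i=\lambda_i\Big(\sum_j\lambda_j^2-\lambda_i\Big)$$
is tangent to the faces. Its zeros are their barycentres, and they are hyperbolic. Each open face $\sigma$ is the stable manifold of its barycentre. Write $L_\sigma=\sigma\times L$.

Choose a smooth family $J_\lambda$ of tame almost complex structures. For each colour, choose a lift $X$ of $\xi$ to $\Delta\times L$ that is a Morse–Smale negative gradient over each barycentre. A zero $x\in L_\sigma$ of $X$ is hyperbolic and has $W^s(x)\subset L_\sigma$. Put $|x|=\dim W^s(x)$.

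The field $X$ has the Lyapunov function $C\sum\lambda_i^2+F$, where $C$ is large and $F$ equals the given Morse function near each barycentric fibre. So the usual compactness by broken lines holds.

## 1.2 Moduli of marked disks

A *stable disk* is a point $\lambda\in\Delta$ together with a stable $J_\lambda$-holomorphic tree $u$ of disks and spheres, with boundary on $L$ and ordered boundary markings $z_0,\dots,z_k$. Its evaluation is $ev(u)=(\lambda,u(z_i))_i\in L_\sigma^{k+1}$, where $\lambda\in\sigma$. Its expected dimension is
$$\nu=\dim\sigma+n+\mu+k-2 .$$
These are the ordinary stable disks of the Lagrangian $L_\sigma\subset T^*\sigma\times M$ for the structure $i\oplus J_\lambda$, since the projection of such a disk to $T^*\sigma$ is constant. The usual local theory therefore applies.

A nonconstant disk is *simple* if its injective points are dense. Disks are *absolutely distinct* if no image is contained in the union of the others. We call a stable disk *simple* if it has no spheres and its nonconstant components are simple and absolutely distinct. It is *smooth* if it has just one component.

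## 1.3 Coherent systems of perturbations

Let $T$ be a planar rooted tree in which every vertex has at least one input, and let $E$ be its set of interior edges. Its source space is the cube $[0,1]^E$.

An interior edge with parameter $r$ consists of two *end pieces* of length $r$ and a middle piece of length $r/(1-r)$. An exterior edge consists of one end piece of length $1$ and a half-line. Thus there is one end piece for each flag, that is, for each incident pair of a vertex and an edge.

Let $\mathcal Y$ be the space of smooth families $(Y_s)_{s\in[0,1]}$ of vector fields on $\Delta\times L$ that are tangent to every $L_\sigma$ and vanish for $s\notin[\frac13,\frac23]$.

**Definition 1.1.** A *coherent system of perturbations* is a collection of smooth maps $P_T:[0,1]^E\to\mathcal Y^{\mathrm{flags}(T)}$ such that:

1. on $\{r_e=0\}$, $P_T$ vanishes on the two flags of $e$ and otherwise equals $P_{T/e}$;
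2. on $\{r_e=1\}$, $P_T=(P_{T'},P_{T''})$, where $T'$ and $T''$ are obtained by cutting $e$.

The trees $T/e$, $T'$ and $T''$ have fewer vertices than $T$. By induction, these conditions prescribe $P_T$ on the facets of the cube, compatibly on their intersections. Compatible smooth functions on the facets of a cube, or of its product with $\Delta$, extend smoothly: use inclusion–exclusion in corner charts and a partition of unity. So coherent systems exist, and they extend from $\partial\Delta$ to $\Delta$.

## 1.4 Floer trajectories

**Definition 1.2.** A *trajectory* of type $T$ from zeros $x_1,\dots,x_\ell$ to a zero $y$ consists of $r\in(0,1)^E$, a stable disk at each vertex, and a path in $\Delta\times L$ along each edge, directed towards the root. The paths meet the disks at their marked values, with $z_0$ as output, and converge to the $x_i$ and to $y$. They solve the flow equation of $X$, except that on an end piece of length $r$, at distance $rs$ from the vertex, the field is $X+Y_s$, with $Y$ given by $P_T$.

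A nonconstant unparametrized flow line of $X$ is also a trajectory, called a *bare line*. The *index* of a trajectory of total Maslov index $\mu$ is
$$\mathrm{ind}=|y|-\sum|x_i|+\mu+\ell-2 .$$

If $y\in L_\sigma$, the whole trajectory, apart from the limits $x_i$, lies over $\sigma$. Indeed, $W^s(y)\subset L_\sigma$, all the flows preserve $L_\sigma$, and disks lie in fibres.

**Definition 1.3.** The datum $(J,X,P)$ is *regular* if the following hold over each open face.

* (R1) Stable and unstable manifolds of $X$ are transverse.
* (R2) Simple stable disks are transversally cut out. Those of a given type with $j$ nodes thus form a manifold of dimension $\nu-j$.
* (R3) Every trajectory of index $\le1$ has simple vertices and is transversally cut out in its stratum. The stratum has dimension $\mathrm{ind}-\#\{\text{nodes}\}$.
* (R4) No trajectory of index $\le1$ has a vertex with $k=1$, $\mu>2$ and $u(z_0)=u(z_1)$.

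**Proposition 1.4.** *Compatible regular data on the proper faces of $\Delta$ extend to a regular datum on $\Delta$. For $d=0$, any Morse–Smale pairs, a generic $J$ and an inductively generic $P$ are regular. In that case $P$ may consist of gradients, and may be arbitrarily small on any finite set of trees.*

The proof is given in Chapter 4. Until then, all data are regular.

## 1.5 Compactness and gluing

We use two standard gluing theorems.

**(G1)** ([FOOO2]; see also [BC1, §4].) Let a stable disk with one boundary node be transversally cut out. It has a neighbourhood $U\times(R_0,\infty]$ among stable disks, where $U$ is open in its stratum. Finite neck lengths $R$ parametrize the nearby smooth disks, and the evaluation maps converge in $C^1(U)$ as $R\to\infty$. On determinant lines this induces linear gluing ([FOOO1, §8.3]).

**(G2)** ([De], [Sch].) Let $z$ be a hyperbolic zero, $p\in W^s(z)$ and $q\in W^u(z)$. Consider the pairs near $(p,q)$ joined by a flow line of duration $R$ close to the broken line. They form a submanifold that converges in $C^1$ to $W^s(z)\times W^u(z)$ as $R\to\infty$.

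Fix the ends and $\mu$, and let $\mathcal M$ be the disjoint union over all types of the spaces of trajectories with smooth vertices. Only finitely many types occur, because a vertex with one input has $\mu\ge2$.

**Lemma 1.5.** *In index $0$, $\mathcal M$ is finite. In index $1$, it is the interior of a compact $1$-manifold, whose boundary points are as follows:*

1. *one for each pair of index $0$ trajectories, the second grafted onto a leaf of the first;*
2. *for each trajectory with one node, one obtained by smoothing the node and, if both components carry markings, one obtained by opening the node into an edge.*

*Proof.* By Gromov and Morse compactness, every sequence has a subsequence converging to a broken trajectory. Here we merge the two stable disks at the ends of a collapsed edge, and coherence ensures that each unbroken piece is again a trajectory. The index is the sum of the indices of the pieces plus the number of breakings. By (R1) and (R3), the index of a piece is at least its number of nodes. So in index $0$ nothing degenerates, and in index $1$ there is at most one breaking or one node.

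Each such limit is an isolated transverse solution of finitely many equations. These equations vary continuously in $C^1$ with the gluing parameter. For a neck this is (G1), and for a short edge it is smoothness at $r_e=0$. For a breaking it is (G2), after marking any bare line by a transverse hypersurface. The implicit function theorem gives exactly one end in each case.

At a breaking, the upper piece may lie over a smaller face $\sigma'$ than the face $\sigma$ of $y$. In that case, first extend the data past the boundary, within the affine span of $\sigma$. The upper piece stays transverse: normal to $\sigma'$, its linearized equations just propagate the value $0$ from the root, and the leaves impose no condition. The glued solutions end at $y$, so they lie over $\sigma$. ∎

# 2. The cluster complex

## 2.1 $Pin_\pm$ structures

Write $|W|$ for the orientation line of a real vector space or Fredholm operator. It is a free abelian group of rank one, graded by the dimension or index. All reorderings follow the Koszul rule. Let $\varepsilon=|\mathbb R|$, with positive generator $\partial$, and put $\theta[1]=\varepsilon^{-1}\otimes\theta$.

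A *cap* of weight $m$ at $p\in L$ is a loop of totally real subspaces of $T_pL\otimes\mathbb C$, based at $T_pL$ and of Maslov index $m$, with a $Pin_\pm$ structure extending that of $T_pL$. It defines a Cauchy–Riemann operator on the disk. We restrict this operator to sections vanishing at the base point, so that its index is $m$.

Along a loop of based loops, the monodromy of the orientation line is $w_2$ of the resulting bundle on the torus ([Se, Lemma 11.7]). The monodromy of the two $Pin_\pm$ structures is the same, since $w_1^2=0$ on a torus. It is nontrivial for some loop, because $\pi_2(U(n)/O(n))\to\pi_1(O(n))$ is onto and $n\ge2$. Hence the caps of weight $m$ form a connected space on which the orientation line is trivial. Let $\theta_m(p)$ be this common line. It is a local system on $L$, which we pull back to $\Delta\times L$.

Let $u$ be a smooth disk, and let $D_u$ be its linearized operator on sections vanishing at $z_0$. It defines a cap at $u(z_0)$. Linear gluing of caps at $z_1,\dots,z_k$ gives an isomorphism
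$$\kappa_u:|D_u|\otimes\theta_{m_1}(u(z_1))\otimes\dots\otimes\theta_{m_k}(u(z_k))\longrightarrow\theta_{\mu+\sum m_i}(u(z_0)).$$
Linear gluing is associative, so the map $\kappa$ of a glued disk is the composite of those of its two components.

**Lemma 2.1.** *Constant disks with $k=2$ make $\bigoplus_m\theta_m(p)$ a ring isomorphic to $\mathbb Z[s^{\pm1}]$, with $\deg s=1$. The element $s^2$ is a global section, and every $\kappa_u$ is multilinear over $\mathbb Z[s^{\pm2}]$.*

*Proof.* For constant $u$, the operator $D_u$ is invertible, so $\kappa_u$ is a product. It is associative because the space of four-pointed disks is connected. Every map $\theta_m\otimes\theta_{m'}\to\theta_{m+m'}$ is an isomorphism, so the ring is the Laurent ring on a generator $s$ of $\theta_1$. This generator is unique up to sign, so $s^2$ is canonical.

Multiplying an input by $s^2$ amounts to adding an adjacent marking that carries $s^2$. Slide this marking along the boundary to $z_0$. It passes the other markings freely, since $s^2$ is even and central. ∎

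For a zero $x$ of $X$, put $o_x=|T_xW^s(x)|$. This line orients $W^s(x)$ and coorients $W^u(x)$. Define
$$V=\bigoplus_x\ \bigoplus_{m\in N_L\mathbb Z}o_x\otimes\theta_m(x).$$
Choosing generators at each $x$ and setting $t=s^{N_L}$ identifies $V$ with the free $\mathbb Z[t^{\pm1}]$-module on the zeros. The action of $\Lambda$ is independent of these choices.

## 2.2 Orientation settings

For a smooth simple stable disk $u$, let $F_u$ be the kernel minus the cokernel of $d\,ev_0$ on its moduli space. It has degree $\mu+k-2$. View the domain as the upper half-plane with $z_0=\infty$. The other markings move in $\mathbb R$, and we divide by the affine group, whose Lie algebra is a plane $\mathfrak a$. Thus
$$|F_u|\otimes|\mathfrak a|\cong|D_u|\otimes\varepsilon^{\otimes k}.$$
Orient $\mathfrak a$ once and for all, and let the $i$th factor $\varepsilon$ cancel the shift of the $i$th input. Then $\kappa_u$ becomes an isomorphism of degree zero,
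$$\gamma_u:\varepsilon\otimes|F_u|\otimes\theta_{m_1}[1]\otimes\dots\otimes\theta_{m_k}[1]\longrightarrow\theta_{\mu+\sum m_i}[1].$$
For a constant disk with $k=2$ it reads
$$\gamma_0(a,a')=\pm(-1)^{|a|}aa',\tag{2.1}$$
where the first sign is fixed and $|a|$ is the shifted degree.

**Lemma 2.2.** *For one of the two orientations of $\mathfrak a$, the following holds. Let $u$ be obtained by gluing $u''$ to an input of $u'$, so that $|F_u|=|F_{u'}|\otimes\varepsilon\otimes|F_{u''}|$, with $\partial$ the direction of increasing neck length. Then $\gamma_u$ is the composite of $\gamma_{u''}$ and $\gamma_{u'}$.*

*Proof.* Gluing inserts $u''$ at a boundary position $w$ and a small scale $\rho$. Varying $(w,\rho)$ is the same as acting on $u''$ by the affine group. So the identification of the $F$'s is linear gluing of the operators, followed by cancellation of the plane $\mathfrak a$ of $u''$ against the plane $(w,\rho)$.

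In the composite of the $\gamma$'s, the same two directions are absorbed at the output of $u''$: the scale is its factor $\varepsilon$, and the position cancels the shift. Planes commute with everything and $\kappa$ is associative. Hence the two maps differ only by a sign comparing these two planes, which is the same for all gluings. Reversing $\mathfrak a$ negates $\gamma_u$ and leaves the composite unchanged. ∎

Now let $u\in\mathcal M$. Ordered from the root upwards, its linearized equations are block triangular. The root moves in $W^s(y)$, each vertex contributes the block $d\,ev_0$, and the conditions at the leaves come last. Hence
$$|T\mathcal M|\otimes o_{x_1}\otimes\dots\otimes o_{x_\ell}\cong o_y\otimes|F_{\rm root}|\otimes\bigotimes_{v\ne\rm root}\big(\varepsilon\otimes|F_v|\big),\tag{2.2}$$
where the factor $\varepsilon$ at $v$ is the length direction of the edge below $v$.

Tensor on the left with one more $\varepsilon$, for the root vertex. Each vertex now has exactly the factor that $\gamma$ requires. Composing the $\gamma$'s along the tree, with parallel transport along the edges, gives
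$$\beta_u:\varepsilon\otimes|T\mathcal M|\otimes\bigotimes_i\big(o_{x_i}\otimes\theta_{m_i}[1]\big)\longrightarrow o_y\otimes\theta_{\mu+\sum m_i}[1].$$
For a bare line, define $\beta_u$ by parallel transport and the usual isomorphism $\varepsilon\otimes|T\mathcal M|\otimes o_x\cong o_y$, with $\partial=X$.

## 2.3 Definition of $\delta$

For $u$ of index $0$, put $b_u=\beta_u(\partial\otimes\,\cdot\,)$. Let $b_\ell$ be the sum of the $b_u$ over the trajectories with $\ell$ leaves. The ends determine $\mu$, so the sum is finite. By Lemma 2.1, $b_\ell$ is a $\Lambda$-multilinear operation of degree $1$ on $V[1]$.

**Definition 2.3.** Let $\mathcal C\ell\subset\bigoplus_{q\ge1}V[1]^{\otimes_\Lambda q}$ be the span of the composable words, and let $\delta=\sum \mathrm{Id}^{\otimes i}\otimes b_\ell\otimes\mathrm{Id}^{\otimes j}$.

Removing the shift turns $b_\ell$ into an operation $m_\ell$ of degree $2-\ell$. It turns $\delta$ into the form used in [Ch], namely $\sum(-1)^{(q-j)\ell+j-1}\,\mathrm{Id}^{j-1}\otimes m_\ell\otimes\mathrm{Id}^{q-j}$.

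**Theorem 2.4.** *We have $\delta\circ\delta=0$.*

*Proof.* Fix inputs $a_1,\dots,a_\ell$ and a space $\mathcal M$ of index $1$. At each of its ends, evaluate $\beta(\partial\otimes\text{outward}\otimes a_1\otimes\dots\otimes a_\ell)$. These values sum to zero, because $\beta$ is locally constant. We go through the ends listed in Lemma 1.5.

*A node with markings on both sides.* By Lemma 2.2, the maps $\beta$ on the two associated ends agree when increasing neck length is matched with increasing edge length. The first direction is outward and the second is inward. So the two ends cancel.

*A node with an unmarked bubble.* If the other component stayed stable without the bubble, deleting the bubble would give a trajectory of negative index. So that component is constant and $k=1$. By (R4), the bubble has Maslov index $2$.

The bubble can be attached on either side of $z_1$, which gives two ends. Its map $\gamma$ supplies an element $w\in\theta_2[1]$, of odd degree. By Lemma 2.2, this vertex contributes $\gamma_0(w,a)$ to one end and $(-1)^{|a|}\gamma_0(a,w)$ to the other, and all other factors agree. These cancel by (2.1), since $wa=aw$.

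*A breaking at $z$*, with $u''$ grafted onto leaf $i+1$ of $u'$. We claim that this end contributes
$$(-1)^{|a_1|+\dots+|a_i|}\,b_{u'}\big(a_1,\dots,a_i,b_{u''}(a_{i+1},\dots),\dots\big).\tag{2.3}$$
The long backward flow carries the normal space of $W^u(z)$ to the tangent space of $W^s(z)$, respecting $o_z$. So (2.2) for the glued trajectory is the composite, through $o_z$, of the isomorphisms for $u'$ and $u''$. It remains to match the outward direction with the factor $\varepsilon$ of $u''$.

* If both pieces have vertices, that factor is the length of the breaking edge, which increases outward.
* If $u''$ is a bare line, moving outward moves the lower part of the trajectory towards $W^u(z)$ along $u''$. This is the direction $X=\partial$.
* If only $u'$ is a bare line, the outward direction is $-X$ along $u'$. But now $T\mathcal M$ plays the role of the $\varepsilon$ of $u'$, and the leading $\varepsilon$ that of $u''$. Exchanging them cancels the minus sign.

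Moving this odd factor past $a_1,\dots,a_i$ gives (2.3).

Thus the terms (2.3) sum to zero. These are the $A_\infty$ relations, which are equivalent to $\delta\circ\delta=0$. ∎

## 2.4 Chain complex formulation and the pearl complex

Take $d=0$. Since $\delta$ is a coderivation for deconcatenation, transposition gives the following.

**Corollary 2.5.** *The completed tensor algebra $\mathrm{Hom}_\Lambda(\mathcal C\ell,\Lambda)$, with the transpose of $\delta$, is a differential graded algebra.*

The pearl differential counts index $0$ trajectories with $P=0$ and one leaf. The quantum product counts those with two leaves coloured $(i,j)$ and $(j,k)$. These counts are defined because, for generic functions and $J$, all such trajectories of index $\le0$ are smooth, simple and transversally cut out ([BC1, §§3 and 5], [BC2, §3]).

**Proposition 2.6.** *For such data and small $P$, the operation $m_1$ is the pearl differential, and $m_2$ on these colours is the quantum product.*

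*Proof.* Finitely many trees are involved. As $P\to0$, index $0$ trajectories subconverge to unperturbed broken ones. A breaking would produce a piece of negative index, so the limits are unbroken. They are therefore smooth and transverse. The implicit function theorem gives a sign-preserving bijection between the perturbed and unperturbed trajectories. ∎

Together with Proposition 1.4, this proves Theorem A.

**Example 2.7.** The Lagrangian $\mathbb RP^2\subset\mathbb CP^2$ is $Pin_-$ and has $N_L=3$. For each colour take a Morse function with three critical points $x_0,x_1,x_2$, where $|x_i|=i$. Then $m_1x_1=\pm2x_2$, so $m_1x_2=0$. The quantum product modulo $2$ ([BC2, §2.3]) gives $m_2(x_2,x_2)=a\,x_1t$ with $a$ odd. The Leibniz rule now forces $m_1(x_1t)=0$, whereas linearity in $t$ would give $\pm2x_2t$. So no choice of signs makes the structure $\mathbb Z[t^{\pm1}]$-linear.

# 3. Complex morphisms

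## 3.1 Restriction to faces

An $A_\infty$-morphism is a colour-preserving coalgebra map of bar complexes that commutes with $\delta$. It is *strict* if only its linear component is nonzero. Recall that an $(F,G)$-coderivation is a map $K$ that intertwines deconcatenation with $F\otimes K+K\otimes G$. Coalgebra maps and coderivations are freely determined by their components with one output.

A *homotopy* from $F$ to $G$ is an $(F,G)$-coderivation with $F-G=\delta K+K\delta$. The homotopy category is the quotient by the equivalence relation that homotopies generate.

**Lemma 3.1.** *For a closed face of $\Delta$, the projection $\pi$ that kills the generators outside it is a strict morphism. If the face is a vertex, then $(\ker\pi,b_1)$ has a $\Lambda$-linear contraction.*

*Proof.* A trajectory whose output lies over the face lies entirely over it. This proves the first assertion.

Let the vertex be $0$, and first consider the Morse part of $b_1$, which counts bare lines. The remaining faces come in pairs $\sigma$ and $\sigma\cup\{0\}$, with $0\notin\sigma$. Filter $\ker\pi$ by $\dim\sigma$. Exactly one flow line of $\xi$ joins the two barycentres of a pair. So the associated graded complex is a sum of cones of Morse continuation maps, with coefficients in the $\theta_m$, and is acyclic.

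For each weight $m$ we thus have a finite acyclic complex of free abelian groups, which is contractible. Choose contractions for $m=0$, and also for $m=N_L$ if $N_L$ is odd. Extend them to a $\Lambda$-linear map $\eta_0$.

For the full differential, $b_1\eta_0+\eta_0b_1=1+N$, where $N$ preserves degree and raises weight. Since $|x|$ is bounded, $N$ is nilpotent. It commutes with $b_1$, so $\eta=\eta_0(1+N)^{-1}$ is a contraction. ∎

## 3.2 Homotopies between complex morphisms

The next lemma is a standard lifting argument (compare [LH]).

**Lemma 3.2.** *The restriction $\pi$ to a vertex is invertible in the homotopy category.*

*Proof.* Start with the coalgebra map $S$ induced by the inclusion of generators, so that $\pi S=\mathrm{Id}$. The error $R=\delta S-S\delta$ is an $(S,S)$-coderivation that anticommutes with $\delta$ and satisfies $\pi R=0$. Its first nonzero component $R_\ell$ therefore takes values in $\ker\pi$ and anticommutes with the differentials induced by $b_1$. Replacing $S_\ell$ by $S_\ell-\eta R_\ell$ kills $R_\ell$ and preserves $\pi S=\mathrm{Id}$. By induction on $\ell$, we obtain an $A_\infty$-section $S$.

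Next start with $K=0$, and let $R=\mathrm{Id}-S\pi-\delta K-K\delta$. This is an $(\mathrm{Id},S\pi)$-coderivation that commutes with $\delta$ and satisfies $\pi R=0$. Its first nonzero component $R_\ell$ is a chain map into $\ker\pi$. Adding $\eta R_\ell$ to $K_\ell$ kills it and preserves $\pi K=0$. Induction gives a homotopy from $\mathrm{Id}$ to $S\pi$. ∎

Let $\mathcal D_0$ and $\mathcal D_1$ be regular data on the same $Pin_\pm$ Lagrangian. Join them by a regular datum over an interval, using Proposition 1.4, and define the homotopy class
$$H(\mathcal D_0,\mathcal D_1)=\pi_0\pi_1^{-1}:\ V(\mathcal D_1)\longrightarrow V(\mathcal D_0).$$

**Proposition 3.3.** *This isomorphism is independent of the datum over the interval. Moreover,*
$$H(\mathcal D_0,\mathcal D_1)\,H(\mathcal D_1,\mathcal D_2)=H(\mathcal D_0,\mathcal D_2),\qquad H(\mathcal D,\mathcal D)=\mathrm{Id}.$$

*Proof.* Take any three interpolations and fill in the triangle by Proposition 1.4. The restrictions $\pi_i$ from the triangle to its vertices factor through the edges. So the restrictions to the edges are invertible too, and the morphism of the edge $ij$ equals $\pi_i\pi_j^{-1}$. This proves the composition rule for arbitrary interpolations.

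Changing one edge while fixing the other two proves independence. Finally, $H(\mathcal D,\mathcal D)$ is invertible and idempotent. ∎

One regular datum uses the same $f$ and the same $P$ for all colours. Comparing it with the datum of Proposition 2.6 carries the product on cohomology defined by $f$ alone to the quantum product.

## 3.3 Categorical formulation

*Proof of Theorem B.* Let $\psi$ be the time-one map of a morphism from $\mathcal D_0$ to $\mathcal D_1$. Pulling back all the data identifies trajectories and caps, and gives a strict isomorphism $\psi^*:V(\mathcal D_1)\to V(\psi^*\mathcal D_1)$. Assign to the morphism the class
$$H(\psi)=H(\mathcal D_0,\psi^*\mathcal D_1)\circ\psi^*.$$
The comparison maps commute with pullback. By Proposition 3.3, this assignment therefore preserves identities and reverses compositions.

A homotopy of morphisms gives a path $\psi_\lambda$ of time-one maps. Take a regular datum over the interval joining $\mathcal D_1$ to itself, and pull it back by $(\lambda,p)\mapsto(\lambda,\psi_\lambda(p))$. The result is a regular datum joining $\psi_0^*\mathcal D_1$ to $\psi_1^*\mathcal D_1$. It shows that
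$$H(\psi_0^*\mathcal D_1,\psi_1^*\mathcal D_1)\circ\psi_1^*=\psi_0^*\circ H(\mathcal D_1,\mathcal D_1)=\psi_0^*.$$
Hence $H(\psi_0)=H(\psi_1)$. Homotopies of $A_\infty$-morphisms are cochain homotopies of bar complexes, so we also obtain the functor to $hK(\Lambda\text{-mod})$. ∎

**Remark 3.4.** The proofs are unchanged if one keeps only the weights $m\ge0$, or records the class of a trajectory in $H_2(M,L)$. This gives the versions over the positive and the full Novikov rings.

# 4. Regularity for spaces of Floer trajectories

It remains to prove Proposition 1.4. The data are fixed over $\partial\Delta$, and $\sigma$ now denotes the interior of $\Delta$.

## 4.1 Decomposition results

Let $\mathbb D$ be the closed unit disk.

**Theorem 4.1** (Lazzarini [La]). *For any tame $J$ and any nonconstant $J$-holomorphic disk $u$ with boundary on $L$, there are simple $J$-holomorphic disks $w_1,\dots,w_h$ with boundary on $L$, repetitions allowed, such that*
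$$u(\mathbb D)=\bigcup w_i(\mathbb D),\qquad [u]=\sum[w_i]\in H_2(M,L).$$
*If $h=1$, then $u$ is simple.*

We call the $w_i$ the *pieces* of $u$. We also need the usual transversality statement for simple curves.

**Lemma 4.2.** *The following holds for a generic extension of $J$ to $\Delta$. Consider tuples consisting of $\lambda\in\sigma$, of $h$ simple absolutely distinct $J_\lambda$-disks of total Maslov index $\mu'$, and of distinct points on their domains. Modulo reparametrization, they form a transversally cut out manifold of dimension*
$$d+h(n-3)+\mu'+\#\{\text{boundary points}\}+2\,\#\{\text{interior points}\}.$$
*Its evaluation map is transverse to every submanifold defined by requiring some values to coincide and some to lie on $L$. The analogous statement holds for one simple sphere.*

*Proof.* Extensions exist because the Cayley transform identifies the tame structures with a convex set. Now argue as in [MS, §§3.2, 3.4, 6.2]. Each disk has an open set of injective points whose images avoid the other disks. Restrict the universal linearized operator to sections vanishing at the chosen points. An element annihilating its image vanishes on these open sets, as one sees by varying $J$ there. It solves the adjoint equation away from the chosen points, so it vanishes by unique continuation. Thus the universal evaluation map is a submersion, and the Sard–Smale theorem applies. ∎

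Fix such a $J$. It satisfies (R2), since constant components only require certain values to coincide.

## 4.2 Nonsimple disks

Nonsimple disks can move in families of the full expected dimension, as double covers of Maslov $2$ disks do. Their marked values, however, have codimension two.

**Lemma 4.3.** *Fix $k\ge1$ and $\mu$, and let $\nu=d+n+\mu+k-2$. There are countably many manifolds $Z$, with smooth maps to $L_\sigma^{k+1}$, such that for every nonsimple stable disk $u$ over $\sigma$, the point $ev(u)$ has either*

* (a) *a preimage in some $Z$ of dimension $\le\nu-2$, or*
* (b) *uncountably many preimages in the $Z$'s of dimension $\le\nu-1$.*

*Proof.* Suppose first that all disk components are constant. Then $\mu\ge2$, and $ev(u)$ lies in the diagonal, which has dimension $\nu-(\mu+k-2)$. This gives (a) unless $\mu=2$ and $k=1$. In that case the marked value lies on a sphere with $c_1=1$, which is necessarily simple. Such spheres with a point on $L$ form a manifold of dimension $d+n-2$, and again we have (a).

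Otherwise, list the pieces of all the nonconstant disk components. The union of their images is connected and contains the marked values. Choose a minimal nonempty sublist $w_1,\dots,w_h$ with these two properties. By minimality, it is absolutely distinct. Let $\mu'$ be its total Maslov index. Then $\mu'\le\mu-2$, unless $u$ has no spheres and no piece was discarded.

Let $Q\subset M$ consist of the marked values and finitely many further points, chosen so that the incidence graph between $Q$ and the $w_i$ is connected. Take a spanning tree of this graph, and discard the unmarked points of valence one. If $j_p$ is the valence of $p\in Q$, then
$$\sum_{p\in Q}(j_p-1)=h-1,\qquad\text{hence}\qquad \#Q\le(k+1)+(h-1).$$
For each edge of the tree, choose a preimage of its point on its disk. The preimages on any one disk are distinct, since their images are distinct.

Let $Z$ be the space of all configurations of simple absolutely distinct disks with the same pattern. The pattern records the tree, the markings, the Maslov indices, and which preimages are interior. The marked values are required to lie on $L$. By Lemma 4.2, $Z$ is a manifold, and its image in $L_\sigma^{k+1}$ contains $ev(u)$. There are countably many patterns.

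We compute the contribution to $\dim Z$ of a point $p$ with $j$ preimages, $i$ of which are interior. If $p$ is marked or $i<j$, its value lies on $L$, and it contributes
$$(j+i)-n(j+i)+n\ \le\ n-(n-1)j.$$
Otherwise $i=j\ge2$, and it contributes $2\big(n-(n-1)j\big)$. This satisfies the same bound, because $n-(n-1)j\le2-n\le0$. Writing the bound as $1-(n-1)(j-1)$ and summing, we get
$$\dim Z\ \le\ d+h(n-3)+\mu'+(k+h)-(n-1)(h-1)\ =\ \nu-(\mu-\mu')-(h-1).\tag{4.1}$$
This gives (a) unless $\mu'=\mu$ and $h\le2$.

In that remaining case there are no spheres and nothing was discarded. If each nonconstant component had just one piece, $u$ would be simple. So there is a single nonconstant component $w$, with two pieces $w_1$ and $w_2$.

We claim that $w_1(\mathbb D)\cap w_2(\mathbb D)$ is uncountable. Suppose not. The fibres of $w$ in the open disk are discrete, so the preimage of the intersection is countable, and its complement in the open disk is connected and dense. This complement is the disjoint union of its closed subsets mapping to $w_1(\mathbb D)$ and to $w_2(\mathbb D)$. Hence one of the two images contains $w(\mathbb D)$, contrary to absolute distinctness.

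Any unmarked point of the intersection can be used to join $w_1$ to $w_2$ in the spanning tree. By (4.1), this gives (b). ∎

## 4.3 Proof of Proposition 1.4

Extend $X$ to $\Delta\times L$, with a Morse–Smale gradient over the central barycentre. The stable manifolds of its zeros there submerge onto $\sigma$. So a generic vertical perturbation away from that barycentre gives (R1), exactly as for continuation maps ([Sch], [Hu]).

We choose $P_T$ by induction on the number of vertices. It is already prescribed on the boundary of $[0,1]^E\times\Delta$. For each vertex $v$, choose a Maslov index and a manifold $Z_v$, which may be a stratum of simple stable disks, a manifold from Lemma 4.3, or the diagonal. Choose also the ends $x_i$ and $y\in L_\sigma$. There are countably many such choices.

Flow each marked value across its end piece. This defines a smooth map
$$\Phi:(0,1)^E\times\prod_vZ_v\longrightarrow(0,1)^E\times L_\sigma^{\mathrm{flags}(T)}.$$
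The remaining equations say that $\Phi$ lies in a fixed submanifold. The root value lies in $W^s(y)$, the leaf values lie in the $W^u(x_i)$, and the two values on an interior edge are related by the flow of $X$ along the middle piece.

Every end piece has positive length and its own perturbation. Varying $P_T$ therefore moves the flag coordinates of $\Phi$ independently and in all directions. For $d=0$, gradients suffice for this. By Sard's theorem, transversality over a compact subset of the domain is an open dense condition on $P_T$. So a generic $P_T$ makes all the maps $\Phi$ transverse. Their solution spaces then have dimension
$$\mathrm{ind}-\sum_v(\nu_v-\dim Z_v),\tag{4.2}$$
as one checks using $\#\{\text{vertices}\}=\#E+1$ and $\sum k_v=\ell+\#E$.

Now take a trajectory of index $\le1$. Its equations involve the disks only through $ev$. We may thus replace each nonsimple vertex by any preimage given by Lemma 4.3, and still have a solution, with all $\dim Z_v\le\nu_v$.

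A vertex in case (a) would give a solution in a space of negative dimension. A vertex in case (b) would give uncountably many solutions in countably many manifolds of dimension $\le0$. Both are impossible. So all vertices are simple, and (4.2) gives (R3).

A vertex of the kind excluded by (R4) could be replaced by a point of the diagonal, for which $\nu-\dim Z=\mu-1\ge2$. This is impossible too.

Finally, small boundary values have small extensions, and generic choices are dense. Hence for $d=0$, $P$ may be taken arbitrarily small on any finite set of trees. ∎
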